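\documentclass[letterpaper,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The price of linearity in stochastic control with non-quadratic convex cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear feedback is optimal for a linear system with Gaussian noise when the cost is quadratic. How much can it lose for other convex costs? We determine the worst case. When the per-step cost is a seminorm of the state and the input, the largest ratio between the best linear cost and the optimal cost, over all horizons and all systems with $n$ states, is $\sqrt{2n/\pi}+O(\sqrt{\log n})$. For $p$-th powers of seminorms with $1\le p\le 2$ and at most $n$ inputs, we find the ratio up to universal constants for every dimension, horizon and exponent. Over all horizons, it has order $\log n$ for each fixed $p>1$. We extend the upper bounds to even convex costs of polynomial growth, to non-Gaussian noise, and to the long-run average cost.
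\end{abstract}

\section{Introduction}
We study the control of a fully observed linear system with additive noise and a convex per-step cost that need not be quadratic (e.g., the fuel burned by a thruster, or the largest deviation among several outputs). Optimal policies for such costs are typically nonlinear~\cite{BSW}, and finding them requires dynamic programming in $n$ dimensions. The best linear policy, on the other hand, solves a finite-dimensional convex program. By what factor can its cost exceed the optimal cost?

Linear policies have a long history in operations research and control. They were derived for quadratic production costs in~\cite{HMS}. Garstka and Wets~\cite{GW} examined them for general stochastic programs, and Shapiro and Nemirovski~\cite{SN} proposed them as a tractable restriction of multistage problems. Convex formulations for control were developed in~\cite{GKM,SB}. To assess the resulting loss, Kuhn, Wiesemann and Georghiou~\cite{KWG} restricted the dual variables to be linear as well; see~\cite{HGK,BL} for extensions. These methods give a numerical bound for a given instance. They do not say how large the loss can be.

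Guarantees that hold for a whole class of instances are known for other criteria. Affine policies are optimal for certain scalar robust problems~\cite{BIP} and for distributionally robust quadratic control~\cite{TIKK}. Bertsimas and Goyal~\cite{BG} proved square-root bounds for two-stage problems with worst-case cost. For quadratic teams, linear policies are nearly optimal under certain high-dimensional noise laws~\cite{Kul}, but they can lose an unbounded factor under non-classical information~\cite{MS}. None of these results covers the expected value of a non-quadratic cost.

The same question arises in online control. Regret bounds for general convex costs are stated relative to linear policies~\cite{ABHKS,CCK,PH}, and Plevrakis and Hazan~\cite{PH} ask about nonlinear benchmarks. The meaning of such bounds depends on how far the linear benchmark is from the optimum.

There are two natural ways to approach the question. The first is to replace each norm by a Euclidean one and use linear quadratic theory. For squared norms of $d$ variables, this loses a factor $\sqrt d$ in root-mean-square cost. The second is to regress the optimal policy on the noise. For squared norms, this loses only $O(\log d)$, by an inequality of Pisier~\cite{Pisier}. Both approaches fail for costs of linear growth, because a good policy may spend a lot on a rare event. For example, if $G$ is standard normal, then
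\[
U=\mathbf 1\{G>a\}/\PR(G>a)
\]
has $\E|U|=1$, while its second moment and its regression coefficient $\E[UG]\ge a$ are unbounded in $a$. As far as we know, it has been open whether the loss for such costs can be bounded independently of the horizon.

The contributions of this paper are the following.
\begin{itemize}
\item For seminorm costs, we show that the worst-case ratio over all horizons is $(1+o(1))\sqrt{2n/\pi}$. The upper bound needs no assumption on stability, conditioning or the number of inputs. The lower bound uses a single input.
\item For $p$-th powers of seminorms, horizon $T$, and at most $n$ states and inputs, we show that the worst-case ratio has order
\[
\min\Bigl\{\sqrt n,\ \log n+\sqrt{\log T},\ \log n+\sqrt{\tfrac p{p-1}}\Bigr\}.
\]
\item We prove the upper bounds step by step: one linear feedback matches a given policy at all times simultaneously. This yields bounds for even convex costs of polynomial growth and for the average cost. The order $\sqrt n$ also holds for non-Gaussian noise, including all log-concave laws.
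\end{itemize}

Our main step converts the Lagrange multipliers of the linear design problem, which define a Gaussian process, into an almost surely bounded dual process. Dual linear rules come from~\cite{KWG}, and the truncation of a Gaussian dual solution is in the spirit of semidefinite rounding~\cite{NRT}. Our induction in convex order resembles the spreading argument of~\cite{ALS}. The logarithmic upper bounds use Pisier's inequality, and the logarithmic lower bound adapts a construction of Bourgain~\cite{Bourgain,Iyer}.

\subsubsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\ip\cdot\cdot$ for the Euclidean or trace inner product, $\preceq$ for the semidefinite order, and $\dagger$ for the pseudo-inverse. The pair $(y,g)$ is a stacked vector, and $G_{1:t}=(G_1,\dots,G_t)$. We set $\beta=\sqrt{2/\pi}$ and $p'=p/(p-1)$, with $p'=\infty$ for $p=1$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

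\section{Preliminaries}
\subsection{Linear stochastic systems}
The state is $X_t\in\R^n$ and the input is $U_t\in\R^m$. Let $d=n+m$, $Z_t=(X_t,U_t)$ and $\Pi=[I_n\ \ 0]$. The dynamics are
\begin{equation}\label{eq:dyn}
X_t=F_{t-1}Z_{t-1}+D_tG_t,\qquad t=1,\dots,T,
\end{equation}
where $Z_0=0$, and $F_t=[A_t\ \ B_t]$ and $D_t\in\R^{n\times n}$ are arbitrary matrices. There is a filtration $(\F_t)$ such that $G_t$ is $\F_t$-measurable and independent of $\F_{t-1}$. Except in Sec.~\ref{sec:noise}, $G_t$ is standard Gaussian in $\R^n$.

A \emph{policy} is any adapted sequence of integrable inputs. It may be randomized and may depend on the entire history. A \emph{linear feedback} is a policy $U_t=K_tX_t$, and we denote its trajectory by $Z_t^K$.

A \emph{model} consists of the dynamics~\eqref{eq:dyn} and seminorms $\|\cdot\|_t$ on $\R^d$. For $1\le p\le2$, the cost of a policy is
\[
J_p=\Bigl(\sum_{t=1}^T\E\|Z_t\|_t^p\Bigr)^{1/p}.
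\]
Let $J_p^\star$ and $J_p^\lin$ be the infima of $J_p$ over all policies and over linear feedbacks, respectively.

\subsection{Responses and linear feedback}
\begin{definition}[Response]
A \emph{response} is a sequence of matrices $\Phi_t\in\R^{d\times nt}$, $t\le T$, with $\Pi\Phi_1=D_1$ and
\begin{equation}\label{eq:resp}
\Pi\Phi_t=[F_{t-1}\Phi_{t-1}\ \ D_t],\qquad t\ge2.
\end{equation}
\end{definition}
Thus, responses describe the trajectories $Z_t=\Phi_tG_{1:t}$ of policies that are linear in the noise. The next lemma is standard in covariance control; see, e.g.,~\cite{KO}.

\begin{lemma}\label{lem:cov}
Let $V_0=0$, and let $V_t\succeq0$ be $d\times d$ matrices with
\[
\Pi V_t\Pi^\top\succeq F_{t-1}V_{t-1}F_{t-1}^\top+D_tD_t^\top .
\]
Let $K_t=V_t^{ux}(V_t^{xx})^\dagger$, where superscripts denote blocks. Then $\Cov Z_t^K\preceq V_t$ for all $t$. In particular, every response admits a linear feedback with $\Cov Z_t^K\preceq\Phi_t\Phi_t^\top$.
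\end{lemma}
\begin{proof}
Let $L_t$ be the map $x\mapsto(x,K_tx)$. The Schur complement of $V_t^{xx}$ is positive semidefinite, so $L_tV_t^{xx}L_t^\top\preceq V_t$. If $\Cov Z^K_{t-1}\preceq V_{t-1}$, then $\Cov X_t^K\preceq V_t^{xx}$ by~\eqref{eq:dyn}. Hence $\Cov Z^K_t\preceq L_tV_t^{xx}L_t^\top\preceq V_t$.
\end{proof}

\begin{remark}\label{rem:memory}
By Jensen's inequality, the mean of a convex function of a centered Gaussian vector is monotone in the covariance. If the function is even, shifting the vector cannot decrease this mean. So Lemma~\ref{lem:cov} shows that policies affine in the whole noise history do no better than $J_p^\lin$. Our lower bounds therefore apply to them too.
\end{remark}

\subsection{Gaussian inequalities}
We use two published results. In both, $G$ is a standard Gaussian vector of any dimension.

\begin{fact}[Concentration {\cite[Ch.~5]{BLM}}]\label{fact:conc}
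If $f$ is $1$-Lipschitz, then $\E e^{\lambda(f(G)-\E f(G))}\le e^{\lambda^2/2}$ for all real $\lambda$.
\end{fact}
Consequently, the maximum of $T$ such variables with means at most $\mu$ has mean at most $\mu+\sqrt{2\log T}$. Integrating the tail bound $e^{-s^2/2}$ gives, for $f\ge0$ and $q\ge2$,
\begin{equation}\label{eq:mom}
(\E f(G)^q)^{1/q}\le\E f(G)+\sqrt q .
\end{equation}
For a seminorm $\|\cdot\|$ and a unit vector $h$, conditioning on $\ip hG$ gives $\E\|\Phi G\|\ge\beta\|\Phi h\|$. So $g\mapsto\|\Phi g\|$ has Lipschitz constant at most $\E\|\Phi G\|/\beta$, and~\eqref{eq:mom} yields
\begin{equation}\label{eq:kahane}
(\E\|\Phi G\|^q)^{1/q}\le2\sqrt q\;\E\|\Phi G\|,\qquad q\ge2.
\end{equation}

\begin{fact}[Pisier's inequality {\cite[Ch.~2]{Pisier}}]\label{fact:pisier}
There is a universal constant $C_0$ with the following property. Let $k_d=C_0\log(d+1)$. For every norm on $\R^d$ and every bounded measurable $\R^d$-valued map $\Theta$, the matrix $\Phi=\E[\Theta(G)G^\top]$ satisfies
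\[
\E\|\Phi G\|^2\le k_d^2\;\E\|\Theta(G)\|^2 .
\]
\end{fact}
Passing to the quotient by the kernel extends this to seminorms.

\section{Problem formulation and bounds on the price of linearity}
\subsection{The price of linearity}
\begin{definition}[Price of linearity]
Let $\rho_p(n,T)$ be the smallest $\rho$ such that $J_p^\lin\le\rho J_p^\star$ in every model with at most $n$ states, at most $n$ inputs and horizon at most $T$.
\end{definition}
Clearly $\rho_p(n,T)\ge1$.

\begin{problem}\label{prob}
Determine $\rho_p(n,T)$. In particular, decide whether $\sup_T\rho_1(n,T)$ is finite.
\end{problem}

\subsection{Dual certificates}
We measure the matrix $\Phi_t$ by a seminorm $\nu_t$ on $\R^{d\times nt}$. Call $\nu_t$ \emph{compatible} if $\nu_t(\Phi O)=\nu_t(\Phi)$ for all orthogonal $O$ and $\nu_t(zy^\top)\le\|z\|_t|y|$ for all vectors $z,y$. The main example is
\begin{equation}\label{eq:e}
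e_t(\Phi)=\E\|\Phi G_{1:t}\|_t,\qquad e_t(zy^\top)=\beta\|z\|_t|y| .
\end{equation}
For $\Lambda_t\in\R^{n\times nt}$, write $\Lambda_t=[\Lambda_t^-\ \ \Lambda_t^0]$, where $\Lambda_t^0$ consists of the last $n$ columns. Set $\Lambda^-_{T+1}=0$.

\begin{lemma}[Certificate]\label{lem:cert}
Let the $\nu_t$ be compatible, and let $v$ be the infimum of $\max_t\nu_t(\Phi_t)$ over all responses. The infimum is attained. Moreover, there are matrices $\Lambda_t$ and weights $\omega_t\ge0$ with $\sum_t\omega_t\le1$ such that:
\begin{enumerate}
\item The matrices $\Psi_t=\Pi^\top\Lambda_t-F_t^\top\Lambda_{t+1}^-$ satisfy $\ip{\Psi_t}{\Phi}\le\omega_t\nu_t(\Phi)$ for all $\Phi\in\R^{d\times nt}$.
\item The matrices $S_t=D_t^\top\Lambda_t^0$ are symmetric and positive semidefinite, and $\sum_t\Tr S_t\ge v$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:cert}.

Given a certificate, define seminorms on $\R^{nt}$ by
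\[
g_t(y)=\omega_t^{-1}\sup\{\ip{\Psi_ty}z:\|z\|_t\le1\}.
\]
If $\omega_t=0$, then $\Psi_t=0$ and we set $g_t=0$. Part~1 with $\Phi=zy^\top$ gives
\begin{equation}\label{eq:g}
\ip{\Psi_ty}z\le\omega_tg_t(y)\|z\|_t,\qquad g_t(y)\le|y| .
\end{equation}
When $\nu_t=e_t$, it gives $g_t(y)\le\beta|y|$.

The certificate only concerns linear policies. The next lemma turns it into a lower bound for all policies. It leaves two choices free: the noise $\xi_t$ that drives the dual process, and matrices $Q_t$ that discard part of its memory. In the recursions below, $\eta_0$ and $\zeta_0$ are empty vectors.

\begin{lemma}[Comparison with an arbitrary policy]\label{lem:pair}
Let $Q_t\in\R^{nt\times nt}$ satisfy $\Lambda_tQ_t=\Lambda_t$. Let $\xi_t\in\R^n$ be adapted, with $\E[\xi_t\mid\F_{t-1}]=0$ and with $|\xi_t|/(1+|G_t|)$ bounded. Suppose that $\E[\xi_tG_t^\top]$ is symmetric and $\E[\xi_tG_t^\top]\succeq\alpha I$ for some $\alpha>0$ and all $t$. Define
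\begin{equation}\label{eq:eta}
\eta_t=Q_t(\eta_{t-1},\xi_t).
\end{equation}
Then every policy satisfies
\begin{equation}\label{eq:pair}
\alpha v\le\sum_{t=1}^T\omega_t\,\E\bigl[g_t(\eta_t)\|Z_t\|_t\bigr].
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:pair}.

If only $\E\|Z_t\|_t$ is controlled, then~\eqref{eq:pair} is useful when $g_t(\eta_t)$ is bounded almost surely. We achieve this by skipping some noise increments.

\begin{lemma}[Gating]\label{lem:gate}
Let the $Q_t$ have operator norm at most one. Let $f_t$ be seminorms on $\R^{nt}$ with $f_t(y)\le|y|$ and, for $t\ge2$,
\begin{equation}\label{eq:invariant}
f_t(Q_t(y,0))\le f_{t-1}(y).
\end{equation}
Suppose that $\zeta_t=Q_t(\zeta_{t-1},G_t)$ satisfies $\E f_t(\zeta_t)\le\mu$ for all $t$. Then, for each $\delta>0$, there is an adapted sequence $\xi_t\in\{0,G_t\}$ with $\E[\xi_t\mid\F_{t-1}]=0$ such that~\eqref{eq:eta} satisfies, for all $t$,
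\[
f_t(\eta_t)\le\mu+\delta,\qquad
\E[\xi_tG_t^\top]\succeq\bigl(1-\sqrt6\,e^{-\delta^2/4}\bigr)I .
\]
\end{lemma}
The proof is in Appendix~\ref{app:gate}.

\subsection{Main bounds}
Define
\begin{align*}
r_1&=\sqrt{2n/\pi}+3\sqrt{\log(25n)},\\
r_2&=2\bigl(k_d+\sqrt{2\log T}+3\bigr),\\
r_3&=k_d+\sqrt{p'},
\end{align*}
and let $r=\min\{r_1,r_2,r_3\}$. The three lemmas combine to give the following.

\begin{theorem}[Step-by-step comparison]\label{thm:stage}
Let $1\le p\le2$. Suppose that some policy satisfies $\E\|Z_t\|_t^p\le1$ for all $t\le T$. Then there is a linear feedback with $\E\|Z_t^K\|_t\le r$ for all $t\le T$.
\end{theorem}
The proof is in Appendix~\ref{app:stage}. The next theorem solves Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
The price of linearity satisfies the following.
\begin{enumerate}
\item For every $n\ge1$,
\[
\sqrt{\frac{2n}\pi}\le\sup_T\rho_1(n,T)\le\sqrt{\frac{2n}\pi}+3\sqrt{\log(25n)} .
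\]
The upper bound holds for any number of inputs.
\item For all $n,T\ge2$ and $1\le p\le2$, we have $cR\le\rho_p(n,T)\le CR$, where
\[
R=\min\bigl\{\sqrt n,\ \log n+\sqrt{\log T},\ \log n+\sqrt{p'}\bigr\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a policy of finite cost and $\varepsilon>0$, and let $a_t=(\E\|Z_t\|_t^p)^{1/p}+\varepsilon$. Theorem~\ref{thm:stage}, applied to the seminorms $\|\cdot\|_t/a_t$, gives a linear feedback with $\E\|Z_t^K\|_t\le ra_t$. Summing over $t$ and letting $\varepsilon\to0$ gives $J_1^\lin\le rJ_1^\star$. For $p\le2$, inequality~\eqref{eq:kahane} similarly gives $J_p^\lin\le2\sqrt2\,rJ_p^\star$. Since $r\le CR$ when $d\le2n$, both upper bounds follow.

The lower bound in part~1 is in Proposition~\ref{prop:fuel}. For part~2, Propositions~\ref{prop:fuel} and~\ref{prop:log} give
\[
\rho_p(n,T)\ge c\max\Bigl\{\log n,\sqrt{\min\{n,\log T,p'\}}\Bigr\},
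\]
and the maximum is at least $R/2$.
\end{proof}

\subsection{Discussion}\label{sec:discussion}
Using these bounds requires no knowledge of the optimal policy. One minimizes the convex function $\sum_te_t(\Phi_t)$, or its $p$-th power analogue, subject to the linear constraints~\eqref{eq:resp}, and obtains the gains from Lemma~\ref{lem:cov}.

Theorem~\ref{thm:main} separates linear growth from all higher powers. For fixed $p\in(1,2]$, the price over all horizons has order $\log n$. For $p=1$, it has order $\log n$ when $T$ is polynomial in $n$, and it reaches order $\sqrt n$ when $T$ is exponential in $n$.

The horizon drops out of $r_1$ for the following reason. The dual process depends on $nt$ noise variables, but only an $n$-dimensional projection of them enters the multiplier of~\eqref{eq:dyn}. It suffices to keep this projection in a ball.

\begin{remark}[Tracking]
Suppose that known offsets are added to~\eqref{eq:dyn} and the cost is $\sum_t\E\|Z_t-z_t^{\mathrm{ref}}\|_t$ for a deterministic reference. For any policy, $\E Z_t$ is a noiseless trajectory whose cost is at most that of the policy. The difference $Z_t-\E Z_t$ obeys~\eqref{eq:dyn} and has at most twice that cost. Adding $\E Z_t$ to a linear trajectory for the centered model shows that affine feedback is within a factor $1+2\min\{r_1,r_2\}$ of optimal.
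\end{remark}

\section{Instances that attain the bounds}
\subsection{Minimum-fuel steering with one input}
In the first instance, a single thruster changes direction over time. A nonlinear controller waits until the thruster points along the error.

\begin{proposition}\label{prop:fuel}
We have $\sup_T\rho_1(n,T)\ge\beta\sqrt n$ and $\rho_p(n,T)\ge c\sqrt{\min\{n,\log T,p'\}}$.
\end{proposition}
\begin{proof}
Fix $k\le n$ and $\theta\in(0,1)$. Choose unit vectors $b_1,\dots,b_L\in\R^k$ with $\max_t|\ip{b_t}y|\ge\theta|y|$ for all $y$. The convex hull of the $\pm b_t$ then contains the ball of radius $\theta$. Consider the model with horizon $L+1$ and dynamics
\[
X_1=G_1,\qquad X_{t+1}=X_t+b_tU_t .
\]
The seminorm is $|u|$ at times $t\le L$ and $\sum_i|x_i|$ at time $L+1$.

After observing $X_1$, a controller can choose inputs with $\sum_tb_tU_t=-X_1$ and $\sum_t|U_t|\le|X_1|/\theta$. Hence $J_p^\star\le\sqrt k/\theta$.

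Under a linear feedback, $U_t=\ip{a_t}{G_1}$ and $X_{L+1}=HG_1$, where $H=I+\sum_tb_ta_t^\top$. Let $H_i$ be the rows of $H$. Taking traces gives $k\le\sum_t|a_t|+\sum_i|H_i|=J_1/\beta$. By H\"older's inequality, $J_p\ge\beta k(L+1)^{-1/p'}$. The ratio is therefore at least
\[
\beta\theta\sqrt k\,(L+1)^{-1/p'} .
\]
Taking $p=1$, $k=n$ and $\theta\to1$ proves the first claim.

For the second claim, let $k=\lfloor\min\{n,\log_4T,p'\}\rfloor$. If $k=0$, use $\rho_p\ge1$. Otherwise, a maximal $1$-separated subset of the sphere gives $\theta=1/2$ and $L\le3^k$. Then $L+1\le4^k\le T$, and the ratio is at least $\beta\sqrt k/8$.
\end{proof}

\subsection{A one-step instance}
The logarithmic term is already present when $T=1$.

\begin{proposition}\label{prop:log}
For $n\ge2$ and $1\le p\le2$, we have $\rho_p(n,1)\ge c\log n$.
\end{proposition}
The proof is in Appendix~\ref{app:log}. It uses Bourgain's function and his random sparsification~\cite{Bourgain,Iyer}, which show that Pisier's inequality is sharp. That result concerns one particular linearization. Here we rule out every linear policy, and we do so for Gaussian inputs.

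\section{Bounds for other costs and noise laws}
\subsection{Even convex costs}
\begin{theorem}\label{thm:convex}
Let $1\le p\le2\le q$. Let $c_t\colon\R^d\to[0,\infty)$ be even and convex, with
\[
a^pc_t(z)\le c_t(az)\le a^qc_t(z)\qquad\text{for all }a\ge1,\ z\in\R^d .
\]
Let $\sigma=8\sqrt q\,r$. For the criterion $\sum_t\E c_t(Z_t)$, the infimum over linear feedbacks is at most the optimal cost of the system in which each $D_t$ is replaced by $\sigma D_t$. In particular, it is at most $\sigma^q$ times the optimal cost of the original system.
\end{theorem}
The proof is in Appendix~\ref{app:convex}. The case $p=1$, $q=2$ includes the Huber loss and every sum of a convex quadratic form and a fuel cost.

\subsection{Non-Gaussian noise}\label{sec:noise}
\begin{theorem}\label{thm:noise}
Suppose that each $G_t$ has mean zero and identity covariance, and that $\E|\ip h{G_t}|\ge\kappa|h|$ for all $h$ and some $\kappa>0$. If some policy satisfies $\E\|Z_t\|_t\le1$ for all $t$, then some linear feedback satisfies $\E\|Z_t^K\|_t\le34\kappa^{-3}\sqrt n$ for all $t$. Consequently, $J_1^\lin\le34\kappa^{-3}\sqrt n\,J_1^\star$.
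\end{theorem}
The proof is in Appendix~\ref{app:noise}. The hypothesis holds with a universal $\kappa$ for all isotropic log-concave laws and for vectors of independent random signs.

\subsection{Long-run average cost}
Suppose that the noise is Gaussian, that $A$, $B$ and $D$ do not depend on time, and that the per-step cost is a fixed norm $\|\cdot\|$. Let
\[
\bar J=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\E\|Z_t\| .
\]
\begin{theorem}\label{thm:avg}
The following hold for the average cost.
\begin{enumerate}
\item For every policy with $\bar J<\infty$, there is a constant gain $K$ with $\sup_t\E\|Z_t^K\|\le r_1\bar J$.
\item For every even $n$, there is a single-input system with cost $|u|+\varepsilon|x|$ in which the optimal average cost is finite and every constant gain costs at least $c\sqrt{n/\log n}$ times as much.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:avg}. The system in part~2 is a bank of slightly unstable oscillators. So a large gap does not require time-varying dynamics.

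\section{Conclusion}
We have determined the worst-case loss of linear feedback for linear Gaussian systems whose costs are $p$-th powers of seminorms, $1\le p\le2$. The loss is bounded uniformly in the horizon. It has order $\log n$ for fixed $p>1$, and it is asymptotic to $\sqrt{2n/\pi}$ for $p=1$.

Two questions remain. For time-invariant systems, the bounds of Theorem~\ref{thm:avg} differ by a factor of order $\sqrt{\log n}$. Also, our costs are even. Sharp bounds for strongly asymmetric costs, such as holding and backlog costs in inventory control, would be of interest.

\appendices
\section{Proof of Lemma~\ref{lem:cert}}\label{app:cert}
The function $N(\Phi)=\max_t\nu_t(\Phi_t)$ is a seminorm on a finite-dimensional space, and the responses form a nonempty affine subspace. Passing to the quotient by the kernel of $N$ shows that a minimizer $\Phi^\star$ exists.

By the optimality condition for a finite convex function under linear equality constraints, $N$ has a subgradient $\Psi$ at $\Phi^\star$ in the range of the adjoint of the constraint map. For the constraints~\eqref{eq:resp}, this means that $\Psi_t=\Pi^\top\Lambda_t-F_t^\top\Lambda_{t+1}^-$ for some matrices $\Lambda_t$. Since $N$ is a seminorm, $\sum_t\ip{\Psi_t}{\Phi_t}\le N(\Phi)$ for every sequence $\Phi$, with equality at $\Phi^\star$. Substituting~\eqref{eq:resp} in this equality gives
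\[
v=\sum_t\Tr(D_t^\top\Lambda_t^0).
\]
Let $\omega_t=\sup\{\ip{\Psi_t}{\Phi_t}:\nu_t(\Phi_t)\le1\}$. The $\Phi_t$ can be chosen separately, so $\sum_t\omega_t\le1$. Part~1 follows by homogeneity.

By the polar decomposition, there are orthogonal matrices $O_t$ such that $D_t^\top\Lambda_t^0O_t$ is symmetric and positive semidefinite. Its trace is the sum of the singular values of $D_t^\top\Lambda_t^0$, which is at least $\Tr(D_t^\top\Lambda_t^0)$. Multiply each $\Lambda_t$ on the right by $\operatorname{diag}(O_1,\dots,O_t)$. This multiplies $\Psi_t$ by the same orthogonal matrix, so part~1 is preserved. Part~2 now holds.

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}
Since $\Lambda_tQ_t=\Lambda_t$, we have $\Lambda_t\eta_t=\Lambda_t^-\eta_{t-1}+\Lambda_t^0\xi_t$. Shifting the time index in the second term of $\Psi_t$ and using~\eqref{eq:dyn}, we obtain
\begin{align*}
\sum_t\ip{\Psi_t\eta_t}{Z_t}
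&=\sum_t\bigl[\ip{\Lambda_t\eta_t}{X_t}-\ip{\Lambda_t^-\eta_{t-1}}{F_{t-1}Z_{t-1}}\bigr]\\
&=\sum_t\bigl[G_t^\top S_t\xi_t+\ip{\Lambda_t^0\xi_t}{F_{t-1}Z_{t-1}}\\
&\qquad\qquad+\ip{\Lambda_t^-\eta_{t-1}}{D_tG_t}\bigr].
\end{align*}
The last two terms are integrable, because $Z_{t-1}$ and $\eta_{t-1}$ are integrable and independent of $G_t$. Both have conditional mean zero given $\F_{t-1}$. Since $S_t\succeq0$, the expectation of the sum is
\[
\sum_t\Tr\bigl(S_t\,\E[\xi_tG_t^\top]\bigr)\ge\alpha\sum_t\Tr S_t\ge\alpha v .
\]
Bounding each term $\ip{\Psi_t\eta_t}{Z_t}$ by~\eqref{eq:g} gives~\eqref{eq:pair}.

\section{Proof of Lemma~\ref{lem:gate}}\label{app:gate}
Define recursively
\begin{gather*}
\eta_t^\pm=Q_t(\eta_{t-1},\pm G_t),\\
\chi_t=\mathbf 1\bigl\{\max\{f_t(\eta_t^+),f_t(\eta_t^-)\}\le\mu+\delta\bigr\},
\end{gather*}
and $\xi_t=\chi_tG_t$. Given $\F_{t-1}$, the indicator $\chi_t$ is an even function of $G_t$. Hence $\E[\xi_t\mid\F_{t-1}]=0$.

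If $\chi_t=1$, then $\eta_t=\eta_t^+$. Otherwise $\eta_t=Q_t(\eta_{t-1},0)$, which is zero for $t=1$. By~\eqref{eq:invariant} and induction, $f_t(\eta_t)\le\mu+\delta$ in both cases.

We claim that every convex function $\varphi\ge0$ satisfies
\begin{equation}\label{eq:cx}
\E\varphi(\eta_t)\le\E\varphi(\eta_t^+)\le\E\varphi(\zeta_t).
\end{equation}
Let $\bar\eta_t=(\eta_t^++\eta_t^-)/2=Q_t(\eta_{t-1},0)$. By the symmetry of $G_t$ and convexity,
\begin{align*}
\E\varphi(\eta_t)
&=\E\Bigl[\chi_t\frac{\varphi(\eta_t^+)+\varphi(\eta_t^-)}2+(1-\chi_t)\varphi(\bar\eta_t)\Bigr]\\
&\le\E\,\frac{\varphi(\eta_t^+)+\varphi(\eta_t^-)}2=\E\varphi(\eta_t^+).
\end{align*}
The second inequality in~\eqref{eq:cx} is an equality for $t=1$. For $t\ge2$, condition on $G_t=g$ and apply~\eqref{eq:cx} at time $t-1$ to the convex function $y\mapsto\varphi(Q_t(y,g))$. This proves the claim.

The variable $f_t(\zeta_t)$ is a $1$-Lipschitz function of $G_{1:t}$. Taking $\varphi=e^{\delta f_t}$ in~\eqref{eq:cx} and using Fact~\ref{fact:conc}, we get $\E e^{\delta f_t(\eta_t^+)}\le e^{\delta\mu+\delta^2/2}$. The vectors $\eta_t^+$ and $\eta_t^-$ have the same law, so Markov's inequality gives $\PR(\chi_t=0)\le2e^{-\delta^2/2}$. For a unit vector $h$, the Cauchy--Schwarz inequality now yields
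\[
\E\bigl[(1-\chi_t)\ip h{G_t}^2\bigr]\le\sqrt{3\,\PR(\chi_t=0)}\le\sqrt6\,e^{-\delta^2/4}.
\]
This is the required bound on the symmetric matrix $\E[\xi_tG_t^\top]=\E[\chi_tG_tG_t^\top]$.

\section{Proof of Theorem~\ref{thm:stage}}\label{app:stage}
Apply Lemma~\ref{lem:cert} with $\nu_t=e_t$. By Lemma~\ref{lem:cov} and Remark~\ref{rem:memory}, some linear feedback has $\E\|Z_t^K\|_t\le v$ for all $t$. It remains to bound $v$ by each of $r_1$, $r_2$ and $r_3$. Note that the given policy has $\E\|Z_t\|_t\le1$.

\subsection{Proof that $v\le r_1$}
Let $Q_t$ be the orthogonal projection onto the row space of $\Lambda_t$. Then $\Lambda_tQ_t=\Lambda_t$, and $Q_t$ has rank at most $n$. Let $f_t=|\cdot|$, which satisfies~\eqref{eq:invariant}. The vector $\zeta_t$ is the image of $G_{1:t}$ under a matrix of rank at most $n$ and operator norm at most one. Hence $\E|\zeta_t|\le\sqrt n$.

Apply Lemma~\ref{lem:gate} with $\mu=\sqrt n$ and $\delta=\sqrt{2\log(25n)}$. Then $\sqrt6\,e^{-\delta^2/4}\le1/(2\sqrt n)$, and $g_t(\eta_t)\le\beta(\sqrt n+\delta)$ almost surely. Lemma~\ref{lem:pair} gives
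\begin{align*}
v&\le\frac{\beta(\sqrt n+\delta)}{1-1/(2\sqrt n)}\le\beta(\sqrt n+\delta)\Bigl(1+\frac1{\sqrt n}\Bigr)\\
&\le\beta\sqrt n+\beta(1+2\delta)\le r_1 .
\end{align*}

\subsection{Proof that $v\le r_2$}
We first show that
\begin{equation}\label{eq:mean}
\E g_t(G_{1:t})\le k_d .
\end{equation}
We may assume $\omega_t>0$. By~\eqref{eq:g}, $\Psi_ty$ is orthogonal to the kernel of $\|\cdot\|_t$. So the supremum defining $g_t(y)$ may be taken over the compact unit ball of a complement of this kernel. Let $\Theta(y)$ be a measurable maximizer in that ball, and let $\Phi=\E[\Theta(G_{1:t})G_{1:t}^\top]$. By Lemma~\ref{lem:cert} and Fact~\ref{fact:pisier},
\[
\omega_t\E g_t(G_{1:t})=\ip{\Psi_t}\Phi\le\omega_te_t(\Phi)\le\omega_tk_d .
\]

Now take $Q_t=I$, so that $\zeta_t=G_{1:t}$, and let
\[
f_t(y)=\max_{t\le\tau\le T}g_\tau(y,0),
\]
where $y$ is padded with zeros to length $n\tau$. These seminorms satisfy~\eqref{eq:invariant} and $g_t\le f_t\le|\cdot|$. By Jensen's inequality and~\eqref{eq:mean}, $\E g_\tau(G_{1:t},0)\le k_d$. Fact~\ref{fact:conc} then gives $\E f_t(\zeta_t)\le k_d+\sqrt{2\log T}$.

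Apply Lemma~\ref{lem:gate} with $\delta=3$, for which $1-\sqrt6\,e^{-9/4}>1/2$. Lemma~\ref{lem:pair} gives $v/2\le k_d+\sqrt{2\log T}+3$.

\subsection{Proof that $v\le r_3$}
Let $p>1$, and apply Lemma~\ref{lem:pair} with $Q_t=I$, $\xi_t=G_t$ and $\alpha=1$. By H\"older's inequality, \eqref{eq:mom} and~\eqref{eq:mean},
\[
v\le\sum_t\omega_t\bigl(\E g_t(G_{1:t})^{p'}\bigr)^{1/p'}\le k_d+\sqrt{p'} .
\]

\section{Proof of Proposition~\ref{prop:log}}\label{app:log}
Let $k=\lfloor(\log n)^2/16\rfloor$. Since $\rho_p\ge1$, we may assume $k\ge3$. Let $M=\lceil ke^{2\sqrt k}\rceil$, so that $k\le M\le e^{4\sqrt k}\le n$.

For $S\subseteq\{1,\dots,k\}$ and $x\in\R^k$, write $x^S=\prod_{j\in S}x_j$. Let $\mathcal S$ be the family of subsets of odd size at least three. For $\theta\in\{\pm1\}^k$, define
\[
h_\theta(x)=\operatorname{Im}\prod_{j=1}^k\Bigl(1+\frac{i\theta_jx_j}{\sqrt k}\Bigr)
=\frac{\ip\theta x}{\sqrt k}+\sum_{S\in\mathcal S}w_S\theta^Sx^S ,
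\]
where $|w_S|=k^{-|S|/2}$. Then $W=\sum_{S\in\mathcal S}|w_S|\le(1+k^{-1/2})^k\le e^{\sqrt k}$.

Given $S_1,\dots,S_M\in\mathcal S$, consider the one-step model with state $X_1=G\in\R^k$, input $U\in\R^M$ and seminorm
\[
\|(x,u)\|=\max_{\theta\in\{\pm1\}^k}\Bigl|\frac{\ip\theta x}{\sqrt k}+\sum_{l=1}^Mu_l\theta^{S_l}\Bigr| .
\]

\subsubsection*{Linear policies}
Let $U=KG$, and evaluate at $\theta=\sgn(G)$. Each $S_l$ contains an index other than $j$, so $\E[G_j\theta^{S_l}]=0$ for all $j$ and $l$. Hence, for every choice of the sets,
\[
J_p\ge\E\|(G,U)\|\ge\E\ip\theta G/\sqrt k=\beta\sqrt k .
\]

\subsubsection*{A nonlinear policy}
Draw $S_1,\dots,S_M$ independently of each other and of $G$, with probabilities $|w_S|/W$. Use the policy
\[
U_l=(W/M)\sgn(w_{S_l})\,G^{S_l}.
\]
Given $G$, the mean of $\sum_lU_l\theta^{S_l}$ is $\sum_Sw_S\theta^SG^S$. Let $\Delta$ be the maximum over $\theta$ of the absolute deviation from this mean. Then $\|(G,U)\|\le\max_\theta|h_\theta(G)|+\Delta$, and
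\[
\E\max_\theta h_\theta(G)^2\le\E\prod_j(1+G_j^2/k)\le e .
\]
Let $\epsilon_l$ be independent random signs. Symmetrization conditional on $G$, followed by the maximal inequality for $2^k$ sub-Gaussian variables, gives
\begin{align*}
\E\Delta^2&\le4\,\E\max_\theta\Bigl(\sum_l\epsilon_lU_l\theta^{S_l}\Bigr)^2\\
&\le Ck\,\E\sum_lU_l^2=CkW^2/M\le C .
\end{align*}
Here we used $\E(G^S)^2=1$. So some fixed choice of the sets has $J_p^\star\le J_2^\star\le C$. For this choice the ratio is at least $c\sqrt k\ge c\log n$.

\section{Proof of Theorem~\ref{thm:convex}}\label{app:convex}
Take a policy of finite cost for the system with noise matrices $\sigma D_t$. Let $\tau_t=\E c_t(Z_t)+\varepsilon$, where $\varepsilon>0$. The growth condition implies $c_t(0)=0$. So $\{c_t\le\tau_t\}$ is a closed symmetric convex neighborhood of zero, and its gauge $\|\cdot\|_t$ is a seminorm.

If $\|z\|_t>0$, then $c_t(z/\|z\|_t)=\tau_t$. Using convexity when $\|z\|_t\le1$ and the growth condition when $\|z\|_t>1$, we obtain, for all $z$,
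\[
\|z\|_t^p-1\le c_t(z)/\tau_t\le\|z\|_t+\|z\|_t^q .
\]
The left inequality gives $\E\|Z_t\|_t^p\le2$. Theorem~\ref{thm:stage}, applied to $\|\cdot\|_t/2$, provides gains with $\E\|Z_t^K\|_t\le2r$.

In the original system, the same gains give $\E\|Z_t^K\|_t\le2r/\sigma=1/(4\sqrt q)$. By~\eqref{eq:kahane}, $\E\|Z_t^K\|_t^q\le2^{-q}$. The right inequality then gives $\E c_t(Z_t^K)\le\tau_t$. Summing over $t$ and letting $\varepsilon\to0$ proves the first claim.

For the second claim, multiply any trajectory of the original system by $\sigma$. This gives a trajectory of the system with noise matrices $\sigma D_t$ and multiplies the cost by at most $\sigma^q$.

\section{Proof of Theorem~\ref{thm:noise}}\label{app:noise}
Lemmas~\ref{lem:cov}--\ref{lem:pair} do not use Gaussianity. We apply them with the compatible seminorms
\[
\nu_t(\Phi)=\inf\Bigl\{\sum_i\|z_i\|_t|y_i|:\Phi=\sum_iz_iy_i^\top\Bigr\}.
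\]
Since $\E|\ip y{G_{1:t}}|\le|y|$, we have $\E\|\Phi G_{1:t}\|_t\le\nu_t(\Phi)$. If $\Phi'\Phi'^\top\preceq\Phi\Phi^\top$, then $\Phi'=\Phi H$ for a matrix $H$ of operator norm at most one, so $\nu_t(\Phi')\le\nu_t(\Phi)$. By Lemma~\ref{lem:cov}, some linear feedback therefore has $\E\|Z_t^K\|_t\le v$ for all $t$.

To bound $v$, note that $\kappa\le1$, and define
\[
I_t=\mathbf 1\{|G_t|\le2\sqrt n/\kappa\},\qquad\tilde G_t=I_tG_t-\E[I_tG_t].
\]
Then $|\tilde G_t|\le4\sqrt n/\kappa$, $\Cov\tilde G_t\preceq I$ and $\PR(I_t=0)\le\kappa^2/4$. For a unit vector $h$, the Cauchy--Schwarz inequality gives $\E[I_t|\ip h{G_t}|]\ge\kappa-\kappa/2$. Hence
\[
\E[\tilde G_tG_t^\top]=\E[I_tG_tG_t^\top]\succeq(\kappa^2/4)I .
\]

Let $Q_t$ be the orthogonal projection onto the row space of $\Lambda_t$, and let $\xi_t=\mathbf 1\{|\eta_{t-1}|^2\le2n\}\tilde G_t$. The vectors $\eta_{t-1}$ and $\xi_t$ are uncorrelated. By induction, $\E[\eta_t\eta_t^\top]\preceq Q_t$, so $\E|\eta_t|^2\le n$. The indicator in $\xi_t$ thus equals one with probability at least $1/2$, and it is independent of $G_t$. So Lemma~\ref{lem:pair} applies with $\alpha=\kappa^2/8$.

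If the indicator is one, then $|\eta_t|^2\le2n+16n/\kappa^2\le18n/\kappa^2$. Otherwise $|\eta_t|\le|\eta_{t-1}|$. Hence $g_t(\eta_t)\le\sqrt{18n}/\kappa$ for all $t$, and
\[
v\le8\sqrt{18n}/\kappa^3\le34\kappa^{-3}\sqrt n .
\]
The bound on $J_1^\lin$ follows by rescaling the seminorms, as in the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:avg}}\label{app:avg}
\subsection{Proof of part 1}
Let $a_t=\E\|Z_t\|$ and $s_T=\sum_{t\le T}a_t$. Let $T\to\infty$ along a sequence on which $s_T/T\to\bar J$. Since $\liminf s_{T-1}/T\ge\bar J$, we also have $a_T/T\to0$.

For a matrix $\Phi$ with $d$ rows and finitely many nonzero columns, let $e(\Phi)=\E\|\Phi G\|$. This is a norm that depends only on $\Phi\Phi^\top$. By~\eqref{eq:kahane} and the equivalence of norms on $\R^d$, it dominates a fixed positive multiple of the Frobenius norm.

For each $T$, Theorem~\ref{thm:stage} gives a response with $e(\Phi_t)\le r_1(a_t+1/T)$ for $t\le T$. Let $\tilde\Phi_t$ be $\Phi_t$ with its $t$ blocks in reverse order, followed by infinitely many zero columns. With $\tilde\Phi_0=0$ and $F=[A\ \ B]$, we have $\Pi\tilde\Phi_t=[D\ \ F\tilde\Phi_{t-1}]$. The average $\bar\Phi=T^{-1}\sum_{t\le T}\tilde\Phi_t$ therefore satisfies
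\[
\Pi\bar\Phi=\bigl[D\ \ F(\bar\Phi-\tilde\Phi_T/T)\bigr],\qquad e(\bar\Phi)\le r_1\frac{s_T+1}T .
\]
The matrices $\bar\Phi\bar\Phi^\top$ are bounded, and $\tilde\Phi_T/T\to0$ in Frobenius norm. Any limit point $V$ of $\bar\Phi\bar\Phi^\top$ satisfies
\[
\Pi V\Pi^\top=FVF^\top+DD^\top,\qquad e(V^{1/2})\le r_1\bar J .
\]
Lemma~\ref{lem:cov} with $V_t=V$ for $t\ge1$ gives a constant gain with $\Cov Z_t^K\preceq V$ for all $t$. Hence $\E\|Z^K_t\|\le r_1\bar J$.

\subsection{Proof of part 2}
Let $n=2k$, and identify $\R^n$ with $\mathbb C^k$. Let $\|x\|_\infty$ be the largest modulus of a complex coordinate. Take $b=(1,\dots,1)\in\mathbb C^k$ and $O=\operatorname{diag}(e^{i\phi_1},\dots,e^{i\phi_k})$, where $\phi_1,\dots,\phi_k,2\pi$ are linearly independent over the rationals.

By Kronecker's theorem, the points $O^{-j}b$, $j\ge1$, are dense in the torus. The convex hull of the torus is $\{\|x\|_\infty\le1\}$. So, for some $L$, the convex hull of $\{\pm O^{-j}b:1\le j\le L\}$ contains $\{\|x\|_\infty\le1/2\}$. Set $a=2^{1/L}$, $A=aO$, $B=b$ and $D=I$.

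\subsubsection*{A nonlinear policy}
Divide time into blocks of length $L$. If a block starts in state $x$, choose real inputs $u_0,\dots,u_{L-1}$ with
\[
x+\sum_{j<L}A^{-j-1}bu_j=0,\qquad\sum_{j<L}|u_j|\le4\|x\|_\infty .
\]
This is possible by the choice of $L$, because $a^{j+1}\le2$. The next block then starts in a state consisting only of the noise accumulated during this block. Its real coordinates are centered Gaussians of variance at most $4L$, so the mean of its $\|\cdot\|_\infty$ norm is at most $C\sqrt{L\log n}$.

The average of $\E|U_t|$ is thus at most $C\sqrt{(\log n)/L}$, and $\sup_t\E|X_t|<\infty$. For sufficiently small $\varepsilon>0$, this policy has $\bar J\le C\sqrt{(\log n)/L}$.

\subsubsection*{Constant gains}
Regard all matrices as real, and let $A_K=A+bK$. We have $\Cov X_t=\sum_{j<t}A_K^j(A_K^j)^\top$. By~\eqref{eq:kahane}, a finite average cost therefore forces $A_K^j\to0$. Telescoping the sequence $A^{-j}A_K^j$ gives
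\[
I=-\sum_{j\ge0}A^{-j-1}b\,KA_K^j .
\]
Let $s^2=\sum_j|KA_K^j|^2$, which is the limit of the variance of $U_t$. Taking traces and using the Cauchy--Schwarz inequality, we get $n\le s\sqrt{k/(a^2-1)}$. Since $a^2-1\ge1/L$, it follows that
\[
\bar J\ge\beta s\ge\beta\sqrt{2n/L}.
\]
Dividing by the cost of the nonlinear policy gives the ratio $c\sqrt{n/\log n}$.

\end{document}
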